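\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{times}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\defi}[1]{\textbf{#1}}
\newcommand{\BCint}{{}^{\mathrm{BC}}\!\!\int}
\newcommand{\Abint}{{}^{\mathrm{Ab}}\!\!\int}
\newcommand{\Vint}{{}^{\mathrm{Vol}}\!\!\int}
\newcommand{\tint}{{}^{t}\!\!\int}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ord}{ord}
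\DeclareMathOperator{\dv}{div}

\title[Comparison of $p$-adic integrals]{Abel's argument and the comparison of $p$-adic integrals on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A formula of Katz and Kaya expresses the difference between the Berkovich--Coleman and abelian integrals on a curve over $\Cp$ in terms of periods and tropical integrals. We give a short proof, modelled on the classical proof of Abel's theorem. It uses the formal properties of the two integrals and the slope formula for rational functions. It needs neither the uniformization of the Jacobian nor a reciprocity law for Coleman integrals. The same argument recovers the extension to meromorphic $1$-forms due to Besser--Zerbes and Kaya.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Coleman's $p$-adic line integrals \cite{Col85} owe their usefulness to having two descriptions. On a curve $X$ of good reduction, the integral of a holomorphic $1$-form $\omega$ can be found on the curve itself, using a lift of Frobenius. It can also be read off from the logarithm of the Jacobian $J$. The first description makes it computable, and the second ties it to rational and torsion points.

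When the reduction is bad, the two descriptions give different integrals. The first leads to the Berkovich--Coleman integral \cite{CdS88,Ber07}, which depends on a path $\gamma$ in $X^{\an}$. The second leads to the abelian integral \cite{Zar96,Colm98}, which depends only on the endpoints $x_0,x$ of $\gamma$. Katz and Kaya compute abelian integrals on hyperelliptic curves by means of the formula \cite[Theorem~3.16]{KK22}
\begin{equation}\label{e:main}
\BCint_\gamma\omega-\Abint_{x_0}^x\omega=\sum_i\left(\BCint_{\gamma_i}\omega\right)\left(\tint_{\tau(\gamma)}\eta_i\right).
\end{equation}
Here $\tau$ retracts $X^{\an}$ onto a skeleton $\Gamma$, the loops $\gamma_i$ give a basis of its first homology, and the $\eta_i$ are the dual tropical $1$-forms. We know of three earlier routes to this formula.

\begin{itemize}
\item The proof in \cite{KK22} takes place on the universal cover of $J^{\an}$. It rests on a comparison of logarithms by Katz--Rabinoff--Zureick-Brown \cite{KRZB16}, which followed Stoll's study of annuli \cite{Sto19} and uses Raynaud uniformization and Berkovich's integration in higher dimension. It also needs the theorem of Baker--Rabinoff \cite{BR15} identifying the skeleton of $J^{\an}$ with the Jacobian of $\Gamma$, compatibly with Abel--Jacobi maps.
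\item Besser--Zerbes \cite{BZ} proved a comparison on the curve, from which Kaya \cite{Kay22} deduced \eqref{e:main}, even for meromorphic forms. They reduce to principal divisors and treat those with Besser's double index. This requires a decomposition of the global index on a semistable curve \cite{Bes22} and a reciprocity law for Coleman integrals on each wide open piece \cite{Bes00}.
\item Katz--Litt \cite{KL} compare Berkovich--Coleman and Vologodsky iterated integrals through the Frobenius and monodromy operators on the log rigid fundamental group. For single integrals, their result takes the form \eqref{e:main}.
\end{itemize}

Our aim is to derive \eqref{e:main} directly from the change-of-variables rule for maps of curves. Besides the defining properties of the integrals and the basic structure of Berkovich curves, we use only the slope formula, a standard statement about the absolute value of a rational function.

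The closest earlier argument is that of Besser and Zerbes, and we keep two of its ideas. One is that it suffices to treat principal divisors, because a locally constant homomorphism $J(\Cp)\to\Cp$ is zero. The other is that tropical $1$-forms are orthogonal to the slopes of $-\log|u|$ for a rational function $u$. In place of the double index, we use the classical proof of Abel's theorem (see \cite[\S20]{For81}). We join the poles of a rational function $f$ to its zeros by the lifts of a single path in $\PP^{1,\an}$. The Berkovich--Coleman integrals of $\omega$ along these lifts sum to zero, because $\PP^1$ has no nonzero holomorphic $1$-forms.

It remains to see that the tropical integrals along \emph{the same} lifts sum to zero. The tropical Abel theorem \cite{MZ08} gives this only modulo periods. Our contribution is to remove that ambiguity by cutting the path into short pieces. For a short piece, the lifts and the slopes of a suitable rational function give $1$-chains on $\Gamma$ that have the same boundary and vanish at a common point of every edge. Two such chains are equal.

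Sections~\ref{s:prelim} and~\ref{s:theories} fix notation and state the facts that we assume. Section~\ref{s:sums} proves the two vanishing statements. Section~\ref{s:comparison} deduces the comparison formula, extends it to meromorphic forms, and illustrates it on the Tate curve.

\section{Preliminaries}\label{s:prelim}

Let $p$ be any prime, and normalize the valuation and absolute value of $\Cp$ by $v_p(p)=1$ and $|p|=1/p$. Curves are smooth and connected over $\Cp$. Throughout, $X$ is a proper curve, of genus $g$ and with Jacobian $J$. Compact smooth analytic curves and their holomorphic $1$-forms are algebraic, so nothing is lost by working with algebraic curves. Functions on points are extended linearly to divisors.

\subsection{Analytic Curves}
We use the following facts from \cite[Chapters~3 and~4]{Ber90}.
\begin{enumerate}
\item[(A1)] For a curve $Y$, the space $Y^{\an}$ is Hausdorff, path-connected and locally path-connected, and $Y(\Cp)$ is dense in it. A finite morphism of curves induces a continuous map with finite fibers.
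\item[(A2)] If $z$ is a coordinate on $\PP^1$, then $|z|$ is locally constant on the complement in $\PP^{1,\an}$ of any path from $z=\infty$ to $z=0$.
\end{enumerate}
For (A2), recall that there is a unique arc between these two points, so every path between them contains it. The complement of the arc is the union of the open discs $|z-c|<|c|$ for $c\in\Cp^\times$.

Write $\cP(Y)$ for the set of paths $[0,1]\to Y^{\an}$ whose endpoints lie in $Y(\Cp)$. Homotopies of paths always fix the endpoints.

\subsection{Skeleta}
Fix a \defi{skeleton} $\Gamma\subset X^{\an}$; see \cite[Sections~2 and~3]{BPR13}. It is a finite metric graph, and there is a deformation retraction $\tau\colon X^{\an}\to\Gamma$. The length $\ell(e)$ of an edge is the logarithmic modulus of the corresponding annulus, and so lies in $v_p(\Cp^\times)=\Q$. Call a point of $\Gamma$ \defi{rational} if it is at a rational distance from a vertex, and \defi{irrational} otherwise.
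\begin{enumerate}
\item[(A3)] The complement $X^{\an}\setminus\Gamma$ contains $X(\Cp)$ and is a disjoint union of open discs, each of which is contracted by $\tau$ to a rational point. In particular, $\tau^{-1}(s)=\{s\}$ for irrational $s$.
\item[(A4)] (\defi{Slope formula}) For a nonzero rational function $u$ on $X$, the restriction $F$ of $-\log_p|u|$ to $\Gamma$ is continuous and piecewise affine. The coefficient of a point $v\in\Gamma$ in $\tau_*\dv(u)$ is minus the sum of the outgoing slopes of $F$ at $v$.
\end{enumerate}
For (A4), see \cite[Theorem~5.15]{BPR13}, or \cite[Section~2]{KRZB16} for this formulation. It comes from Newton polygons on discs and annuli, together with the fact that a rational function on a component of the special fiber has as many zeros as poles.

\section{Three Kinds of Integration}\label{s:theories}

\subsection{Berkovich--Coleman Integration}
Fix a branch $\Log$ of the $p$-adic logarithm. To a curve $Y$, a holomorphic $1$-form $\omega$ on $Y$ and a path $\gamma\in\cP(Y)$ is attached the \defi{Berkovich--Coleman integral} $\BCint_\gamma\omega\in\Cp$. The following are among its defining properties \cite[Theorem~9.1.1]{Ber07}.
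\begin{enumerate}
\item[(B1)] It is linear in $\omega$, invariant under homotopy of paths, and additive under concatenation.
\item[(B2)] If $\gamma$ lies in an open disc on which $\omega=dH$ with $H$ analytic, then the integral is $H(\gamma(1))-H(\gamma(0))$.
\item[(B3)] For a morphism of curves $\varphi\colon Y'\to Y$ and $\delta\in\cP(Y')$, we have $\BCint_\delta\varphi^*\omega=\BCint_{\varphi(\delta)}\omega$.
\end{enumerate}

\subsection{Abelian Integration}
There is a unique locally analytic homomorphism $\log_J\colon J(\Cp)\to\Lie(J)$ whose derivative at $0$ is the identity \cite{Zar96}. Identify holomorphic $1$-forms on $X$ with invariant $1$-forms on $J$, and hence with linear forms on $\Lie(J)$. The \defi{abelian integral} is
\[\Abint_{x_0}^x\omega=\big\langle\log_J([x]-[x_0]),\,\omega\big\rangle.\]
As a function of $x\in X(\Cp)$, it is locally analytic with differential $\omega$. It vanishes on principal divisors because $\log_J$ is a homomorphism. We will recognize it from these two properties by the following lemma, as in \cite[Section~2]{BZ}.

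\begin{lem}\label{l:rigid}
Let $U\subset X$ be a non-empty Zariski open subset and let $\alpha\colon U(\Cp)\to\Cp$ be locally constant. If $\alpha$ vanishes on all principal divisors supported in $U$, then $\alpha$ is constant.
\end{lem}

\begin{proof}
Fix $x_0\in U(\Cp)$. Every divisor class has a representative supported in $U$, so $\alpha$ induces a homomorphism $\bar\alpha\colon J(\Cp)\to\Cp$ with $\bar\alpha([x]-[x_0])=\alpha(x)-\alpha(x_0)$. We must show that $\bar\alpha=0$, and may assume $g\geq1$. The map
\[U^g\to J,\qquad (x_1,\dots,x_g)\mapsto\sum_j\big([x_j]-[x_0]\big)\]
is dominant, hence \'etale at some $\Cp$-point, as the characteristic is $0$. Near that point it is a local homeomorphism on $\Cp$-points. Thus $\bar\alpha$ is constant on a non-empty open set, and by translation it is locally constant. For nonzero $\xi\in\Lie(J)$, the map $\log_J+\bar\alpha\cdot\xi$ is then a locally analytic homomorphism whose derivative is the identity. The uniqueness of $\log_J$ gives $\bar\alpha=0$.
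\end{proof}

\subsection{Tropical Integration}
For a directed edge $e$ of $\Gamma$, write $i(e)$ and $t(e)$ for its initial and terminal vertices and $\bar e$ for its reverse.

\begin{defn}
A \defi{tropical $1$-form} is a real-valued function $\eta$ on directed edges such that $\eta(\bar e)=-\eta(e)$ for every $e$, and $\sum_{i(e)=v}\eta(e)=0$ for every vertex $v$.
\end{defn}

On the universal cover of $\Gamma$, take a continuous function with slope $\eta(e)$ along every lift of every edge $e$. The \defi{tropical integral} of $\eta$ along a path in $\Gamma$ is the increment of this function along a lift of the path. It is invariant under homotopy, additive under concatenation, and unaffected by subdividing $\Gamma$. Orient each edge. A path between vertices is homotopic to an edge path, and so determines a $1$-chain $\sum_e c_e e$. The integral of $\eta$ along it is $\sum_e c_e\eta(e)\ell(e)$.

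The map $\eta\mapsto\sum_e\eta(e)e$ identifies tropical $1$-forms with $H_1(\Gamma;\R)$. It turns integration over cycles into the pairing $\sum_e c_ec'_e\ell(e)$, which is positive definite and defined over $\Q$. So if $C_1,\dots,C_h\in H_1(\Gamma;\Z)$ form a basis of $H_1(\Gamma;\R)$, there is a unique \defi{dual basis} $\eta_1,\dots,\eta_h$ of tropical $1$-forms, with $\tint_{C_i}\eta_j$ equal to $1$ if $i=j$ and to $0$ otherwise. The $\eta_j$ take rational values. By (A3), the integrals $\tint_{\tau(\gamma)}\eta_j$ for $\gamma\in\cP(X)$ are therefore rational, and we may view them in $\Cp$.

\begin{rem}\label{r:lengths}
In \cite{KK22}, all edges are given length $1$. One reaches that convention by subdividing $\Gamma$ into edges of equal length and rescaling the metric. Neither step changes the integrals of the dual basis.
\end{rem}

\section{Sums over Conjugate Paths}\label{s:sums}

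Let $f\colon X\to\PP^1$ be non-constant. Take a Galois closure: a finite morphism $\pi\colon Y\to X$ of proper curves, of degree $m$ say, such that $\rho=f\circ\pi\colon Y\to\PP^1$ is Galois with group $G$. The \defi{conjugate paths} of $\delta\in\cP(Y)$ are
\[\delta_\sigma=\pi\circ\sigma\circ\delta\in\cP(X),\qquad\sigma\in G.\]
They all lie over the same path $f(\delta_\sigma)=\rho(\delta)$. For $y\in Y(\Cp)$ we have $\sum_\sigma[\sigma y]=\rho^*[\rho(y)]$, and $\pi_*\rho^*=mf^*$ on divisors. Hence, if $\rho(\delta)$ runs from $a$ to $b$, then
\begin{equation}\label{e:boundary}
\sum_{\sigma\in G}\big([\delta_\sigma(1)]-[\delta_\sigma(0)]\big)=m\,f^*\big([b]-[a]\big).
\end{equation}

\subsection{Holomorphic $1$-forms}

\begin{prop}\label{p:BC}
For every holomorphic $1$-form $\omega$ on $X$ and every $\delta\in\cP(Y)$,
\[\sum_{\sigma\in G}\BCint_{\delta_\sigma}\omega=0.\]
\end{prop}

\begin{proof}
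By (B1) and (B3), the sum is the integral along $\delta$ of the holomorphic form $\sum_\sigma\sigma^*\pi^*\omega$. This form is $G$-invariant, so it equals $\rho^*\nu$ for a meromorphic form $\nu$ on $\PP^1$. At a point $y$ of ramification index $r$,
\[\ord_y(\rho^*\nu)+1=r\big(\ord_{\rho(y)}(\nu)+1\big).\]
A pole of $\nu$ would thus give a pole of $\rho^*\nu$. So $\nu$ is holomorphic on $\PP^1$, and $\nu=0$.
\end{proof}

\subsection{Tropical $1$-forms}

\begin{defn}
A path $\delta\in\cP(Y)$ is \defi{short} if every edge $e$ of $\Gamma$ contains an irrational point $s_e$ such that $\rho(\delta)$ does not pass through $f(s_e)$.
\end{defn}

\begin{lem}\label{l:short}
Every $\delta\in\cP(Y)$ is homotopic to a concatenation of short paths.
\end{lem}

\begin{proof}
Since $f$ has finite fibers, we can choose sets $S_1$ and $S_2$, each consisting of one irrational point from every edge, with $f(S_1)\cap f(S_2)=\emptyset$. The two open sets $V_j=Y^{\an}\setminus\rho^{-1}(f(S_j))$ cover $Y^{\an}$. By compactness, $\delta$ breaks into finitely many pieces, each lying in $V_1$ or in $V_2$. By (A1), the point separating a piece in $V_j$ from the next piece in $V_k$ can be joined to a $\Cp$-point by a path in $V_j\cap V_k$. Insert this path followed by its reverse. The resulting pieces belong to $\cP(Y)$ and each lies in $V_1$ or $V_2$, so they are short.
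\end{proof}

\begin{prop}\label{p:trop}
For every tropical $1$-form $\eta$ on $\Gamma$ and every $\delta\in\cP(Y)$,
\[\sum_{\sigma\in G}\tint_{\tau(\delta_\sigma)}\eta=0.\]
\end{prop}

\begin{proof}
The sum is homotopy invariant and additive in $\delta$, so by Lemma~\ref{l:short} we may assume that $\delta$ is short. Let $\rho(\delta)$ run from $a$ to $b$, and let $z$ be a rational function on $\PP^1$ with divisor $[b]-[a]$. It is a coordinate if $a\neq b$ and a constant otherwise. Put $u=(z\circ f)^m$ and let $F$ be the restriction of $-\log_p|u|$ to $\Gamma$. The divisor of $u$ is \eqref{e:boundary}.

Subdivide the oriented graph $\Gamma$ at the endpoints of the paths $\tau(\delta_\sigma)$, which are rational points, and call the result $\Gamma'$. By (A4), the function $F$ is affine on each edge $\varepsilon$ of $\Gamma'$, with slope $F'(\varepsilon)$ say. Let $c$ be the sum of the $1$-chains of the paths $\tau(\delta_\sigma)$. We claim that
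\begin{equation}\label{e:chains}
c=\sum_\varepsilon F'(\varepsilon)\,\varepsilon.
\end{equation}
Both sides have boundary $\tau_*\dv(u)$, the left by \eqref{e:boundary} and the right by (A4). Their difference is therefore a cycle, so its coefficient is the same on all the pieces of a given edge $e$ of $\Gamma$. It suffices to check that both sides of \eqref{e:chains} have coefficient $0$ on the piece that contains $s_e$ in its interior. For the left side, $f(\delta_\sigma)=\rho(\delta)$ misses $f(s_e)$, so $\delta_\sigma$ misses $s_e$, and by (A3) so does $\tau(\delta_\sigma)$. For the right side, $|z|$ is constant near $f(s_e)$ by (A2), so $F$ is constant near $s_e$. This proves \eqref{e:chains}.

Summing by parts over $\Gamma'$, we obtain
\begin{align*}
\sum_\sigma\tint_{\tau(\delta_\sigma)}\eta
&=\sum_\varepsilon\eta(\varepsilon)F'(\varepsilon)\ell(\varepsilon)
=\sum_\varepsilon\eta(\varepsilon)\big(F(t(\varepsilon))-F(i(\varepsilon))\big)\\
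&=-\sum_vF(v)\sum_{i(\varepsilon)=v}\eta(\varepsilon)=0,
\end{align*}
where the last inner sum runs over all directed edges leaving the vertex $v$.
\end{proof}

\section{The Comparison Formula}\label{s:comparison}

\subsection{The Holomorphic Case}

\begin{thm}[{\cite[Theorem~3.16]{KK22}}]\label{t:main}
Let $X$ be a smooth, proper, connected curve over $\Cp$, with skeleton $\Gamma$ and retraction $\tau$. Let $\gamma_1,\dots,\gamma_h\in\cP(X)$ be loops whose classes $C_1,\dots,C_h$ form a basis of $H_1(\Gamma;\R)$, and let $\eta_1,\dots,\eta_h$ be the dual basis of tropical $1$-forms. Then, for every holomorphic $1$-form $\omega$, all $x_0,x\in X(\Cp)$ and every path $\gamma$ in $X^{\an}$ from $x_0$ to $x$,
\[\BCint_\gamma\omega-\Abint_{x_0}^x\omega=\sum_{i=1}^h\left(\BCint_{\gamma_i}\omega\right)\left(\tint_{\tau(\gamma)}\eta_i\right).\]
\end{thm}

\begin{proof}
For any $\gamma\in\cP(X)$, set
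\[I(\gamma)=\BCint_\gamma\omega-\sum_i\left(\BCint_{\gamma_i}\omega\right)\left(\tint_{\tau(\gamma)}\eta_i\right).\]
This is homotopy invariant and additive, so on loops it is given by a homomorphism $H_1(X^{\an};\Z)=H_1(\Gamma;\Z)\to\Cp$. The homomorphism kills each $C_i$, and these generate a subgroup of finite index, so it is zero. Hence there is a function $\Phi\colon X(\Cp)\to\Cp$ with $\Phi(x_0)=0$ such that
\[I(\gamma)=\Phi(\gamma(1))-\Phi(\gamma(0))\qquad\text{for all }\gamma\in\cP(X).\]
We must show that $\alpha(x)=\Phi(x)-\Abint_{x_0}^x\omega$ is zero.

On each open disc of $X^{\an}\setminus\Gamma$, the map $\tau$ is constant, and $\omega$ has an analytic primitive by termwise integration. By (B2), $\Phi$ is locally analytic with differential $\omega$. Therefore $\alpha$ is locally constant.

Let $f$ be a non-constant rational function on $X$. In the notation of Section~\ref{s:sums}, choose $\delta\in\cP(Y)$ running from a point of $\rho^{-1}(\infty)$ to a point of $\rho^{-1}(0)$. By \eqref{e:boundary} and Propositions~\ref{p:BC} and~\ref{p:trop},
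\[m\,\Phi(\dv(f))=\sum_{\sigma\in G}I(\delta_\sigma)=0.\]
The abelian integral also vanishes on $\dv(f)$, and so $\alpha$ vanishes on principal divisors. Lemma~\ref{l:rigid}, with $U=X$, gives $\alpha(x)=\alpha(x_0)=0$.
\end{proof}

\begin{rem}
We used only (B1)--(B3), and only for proper curves. So the formula holds for every integration theory on proper curves with these three properties, however it is constructed.
\end{rem}

\subsection{The Meromorphic Case}
Colmez \cite[Th\'eor\`eme~1]{Colm98} attaches to each regular algebraic $1$-form $\omega$ on a curve, proper or not, a locally analytic primitive that is well defined up to a constant. Its increments are the \defi{Vologodsky integrals} $\Vint_{x_0}^x\omega$. They are linear in $\omega$ and obey the change-of-variables rule. The primitive of $du$ is $u$ for a regular function $u$, and that of $du/u$ is $\Log(u)$ for a unit $u$. The Berkovich--Coleman integral obeys the same two rules \cite[Theorem~9.1.1]{Ber07}. By partial fractions, the two integrals therefore agree on Zariski open subsets of $\PP^1$.

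\begin{thm}[cf.\ \cite{BZ,Kay22}]
Let $\omega$ be a meromorphic $1$-form on $X$ and let $U$ be the complement of its poles. If $\gamma$ and the $\gamma_i$ lie in $U^{\an}$, then the formula of Theorem~\ref{t:main} holds with the Vologodsky integral in place of the abelian integral.
\end{thm}

\begin{proof}
The deformation retraction onto $\Gamma$ preserves $U^{\an}$. As before, we obtain a function $\Phi$ on $U(\Cp)$, and $\alpha(x)=\Phi(x)-\Vint_{x_0}^x\omega$ is locally constant. Let $f$ be non-constant with divisor supported in $U$. Then $W=\PP^1\setminus f(X\setminus U)$ contains $0$ and $\infty$. The proof of Proposition~\ref{p:BC} shows that $\sum_\sigma\sigma^*\pi^*\omega=\rho^*\nu$ with $\nu$ regular on $W$. Choose $\delta\in\cP(\rho^{-1}(W))$ running from a point over $\infty$ to a point over $0$. By \eqref{e:boundary}, Proposition~\ref{p:trop} and change of variables in both theories,
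\[m\,\Phi(\dv(f))=\sum_\sigma\BCint_{\delta_\sigma}\omega=\BCint_{\rho(\delta)}\nu=\Vint_\infty^0\nu=\sum_\sigma\Vint_{\delta_\sigma(0)}^{\delta_\sigma(1)}\omega.\]
By \eqref{e:boundary} again, this says that $m\,\alpha(\dv(f))=0$. Lemma~\ref{l:rigid} now gives $\alpha=0$.
\end{proof}

\subsection{An Example}

\begin{eg}[Tate curve]
Let $X^{\an}=\mathbb{G}_m^{\an}/q^{\Z}$ with $v_p(q)>0$, and let $\omega=dt/t$. The minimal skeleton is the circle $\R/v_p(q)\Z$, and $\tau$ is induced by $v_p$. The image of a path from $1$ to $q$ is a loop with period $\Log(q)$, and its dual tropical $1$-form has slope $1/v_p(q)$. Applied to the image of a path from $1$ to $x\in\Cp^\times$, Theorem~\ref{t:main} gives
\[\Abint_1^x\omega=\Log(x)-\frac{v_p(x)}{v_p(q)}\Log(q).\]
This is the branch of the logarithm that vanishes at $q$, in agreement with \cite[Section~3]{BZ}. The example also shows why Remark~\ref{r:lengths} begins with a subdivision. If $v_p(q)=3$, $v_p(x)=1$ and the vertices are at $0$ and $1$, then the tropical integral is $1/3$, whereas giving the two edges equal length would produce $1/2$.
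\end{eg}

\end{document}
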